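\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\ddot{U}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sscl}[1]{\langle #1\rangle}

\begin{document}

\title{Le tore retrouv\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blossier, Martin-Pizarro and Wagner on groups interpretable in the bad green field. The green points created by the group law of a connected group define a central extension by a power of the green subgroup. A predimension count shows that this extension maps into an algebraic group with finite kernel.
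\end{abstract}
\maketitle

\section*{Introduction}

Cherlin and Zilber conjectured that infinite simple groups of finite Morley rank are algebraic. Early work on their conjecture ran into the possibility of a \emph{bad field}, that is, a field of finite Morley rank with a proper infinite definable multiplicative subgroup. Such fields exist in characteristic zero. Using Hrushovski's amalgamation method \cite{Hr93}, Poizat \cite{Po01} built a field of infinite rank with a distinguished multiplicative subgroup $\U$, whose elements he called \emph{green}. Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} collapsed it to a field $K$ of rank two (see \cite{CH} for a correction to the construction).

Blossier, Martin-Pizarro and Wagner showed in \cite{GR} that a connected group definable in $K$ has a definable homomorphism to an algebraic group with virtually central kernel. This says nothing about abelian groups such as $K^*\!/\U$. The general case is the main result of their next paper \cite[Th\'eor\`eme A]{Tore}.

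\begin{thmA}
Every group interpretable in the collapsed green field is isogenous to a quotient $\Gamma/\Gamma_0$, where $\Gamma$ is a definable subgroup of an algebraic group and $\Gamma_0$ is a central subgroup of $\Gamma$ isogenous to a cartesian power of $\U$.
\end{thmA}

Here, as in \cite{Tore}, an isogeny allows finite kernels and passage to subgroups of finite index. The other two theorems of \cite{Tore}, on subgroups of algebraic groups and on fusions, are independent of this one and will not concern us.

The proof in \cite{Tore}, which is the only one we know, adjusts several green bases in turn until a group configuration of the pure field appears. It then locates a torus in the resulting pro-algebraic group, proves that it is central, and recovers the given group by means of stabilisers.

We put the torus in first. For independent generics $a,b$ of a connected group $G$, the green points of the self-sufficient closure of $a,b,ab$ satisfy a weak cocycle identity. This identity yields a central extension $\Gt$ of $G$ by a power of $\U$. The group law of $\Gt$ creates no further green points, and so one inequality shows that $\Gt$ maps to an algebraic group with finite kernel (Theorem \ref{T:main}). No basis has to be adjusted or chosen minimal, and centrality holds by construction. We need neither the group configuration theorem, nor stabilisers, nor the structure of algebraic tori. Apart from basic stability theory, the proof rests on Weil's group chunk theorem and on the formula for Morley rank in $K$.

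Several ingredients come from earlier work. Lemma \ref{L:faces} is the inclusion behind Corollaire 3.3 and Proposition 3.7(1) of \cite{Tore}, and it descends from the flatness argument of \cite{Hr93}. The specialisation in Lemma \ref{L:mean} and our final count have counterparts in Lemmes 3.2 and 3.13 of \cite{Tore}. Proposition \ref{P:weil} is a finitary form of \cite[Th\'eor\`eme 3.1]{GR}, from which we take the use of a Morley sequence. We prove it by applying Weil's theorem to a field generated by translates, a method used by Hrushovski for algebraically closed fields (see \cite{Po87}), by Bouscaren and Delon \cite{BD}, and by Bartnick \cite{Ba}. Groups of germs go back to \cite{Hr86}, and Lemma \ref{L:three} is a standard argument, close to \cite{Zi}. The new step is the construction of $\Gt$, together with the observation that it removes the only obstruction.

The first part contains two constructions in which the colour plays no role. The second recalls the predimension, and the third proves the theorem.

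\section{Preliminaries}

We work in a monster model $K$ of the theory of the collapsed green field. In this part we use only that $K$ is an algebraically closed field of characteristic zero and of finite Morley rank. It therefore eliminates imaginaries \cite{Wa01}, and we identify interpretable groups with definable ones.

Fix a small $\omega$-saturated model $M\prec K$. Unless otherwise stated, \emph{definable}, \emph{generic} and \emph{independent} mean over $M$. We write $[x]=\acl(M,x)$. For a definable group $V$, we write $V[x]$ for the subgroup of its points with coordinates in $[x]$.

We refer to \cite{Po87} for stable groups. Types over algebraically closed sets are stationary, and a type which does not fork over $M$ is finitely satisfiable in $M$. Independence over a set $C=\acl(C)$ implies algebraic independence over $C$ \cite[Lemme 2.1]{GR}, and hence linear disjointness.

Throughout this part, $G$ is a connected definable group and $a,b,c$ are independent generics of $G$.

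\begin{lemma}\label{L:three}
Let $G$ be defined over a small set $m$. Let $R,P,Q$ be maps from the generics of $G$ over $m$ to an abstract group, such that $R(x)P(y)=Q(xy)$ for all independent generics $x,y$ over $m$. Then there is a homomorphism $\rho$, defined on all of $G$, such that
\[\rho(g)=R(gx)R(x)^{-1}=Q(gx)Q(x)^{-1}\]
whenever $x$ is generic over $m,g$.
\end{lemma}

\begin{proof}
Let $x,y$ be independent generics over $m,g$. The hypothesis applied to $(x,x^{-1}y)$ and to $(gx,x^{-1}y)$ gives $R(gx)R(x)^{-1}=Q(gy)Q(y)^{-1}$. Any two choices of $x$ admit a common $y$, and conversely, so both sides depend only on $g$. For $x$ generic over $m,g,h$ we get
\[\rho(gh)=R(ghx)R(hx)^{-1}\,R(hx)R(x)^{-1}=\rho(g)\rho(h).\qedhere\]
\end{proof}

For the next two results, let $V$ be a definable divisible torsion-free abelian group, written additively. Let $t\in V[a,b]$, and assume that
\begin{equation}\tag{$\star$}
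t=p+r-q\quad\text{for some}\quad p\in V[b,c],\quad r\in V[a,bc],\quad q\in V[ab,c].
\end{equation}
Since $V$ is a $\Q$-vector space, we can form the mean $\bar t$ of the finitely many conjugates of $t$ over $M,a,b$.

\begin{lemma}\label{L:mean}
The difference $t-\bar t$ lies in $E=V[a]+V[b]+V[ab]$.
\end{lemma}

\begin{proof}
As $E$ is a subspace, it suffices to show that $\sigma t-t\in E$ for every $\sigma\in\Aut(K/M,a,b)$.

Suppose first that $\sigma$ fixes $[a]$ pointwise. The sets $[a,b]$ and $[a,bc]$ are independent over $[a]$. By stationarity, some automorphism $\tau$ agrees with $\sigma$ on $[a,b]$ and fixes $[a,bc]$ pointwise. It fixes $a,b,c$ and $r$, so
\[\sigma t-t=(\tau p-p)-(\tau q-q)\in V[b,c]+V[ab,c].\]
This membership is witnessed by a formula in $c$ over $[a,b]$, in which we include bounds on the number of solutions of the two algebraic formulas involved. By finite satisfiability we may replace $c$ by an element of $G(M)$. Thus $\sigma t-t\in V[b]+V[ab]$.

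If $\sigma$ fixes $[b]$ pointwise, we choose $\tau$ fixing $[b,c]$ pointwise instead, and obtain
\[\sigma t-t\in V[a,bc]+V[ab,c]=V[a,abc]+V[ab,abc].\]
Replacing the generic $abc$ by an element of $G(M)$ gives $\sigma t-t\in V[a]+V[ab]$.

In general, since $[a]$ and $[b]$ are independent, some $\sigma_1$ agrees with $\sigma$ on $[a]$ and fixes $[b]$ pointwise. Then $\sigma_2=\sigma_1^{-1}\sigma$ fixes $b$ and every point of $[a]$. Hence $\sigma t-t=\sigma_1(\sigma_2t-t)+(\sigma_1t-t)\in E$.
\end{proof}

\begin{prop}\label{P:ext}
Assume $(\star)$, and let $u,u'$ be independent generics of $V$ over $M,a,b$. There is a connected definable central extension $\Gt$ of $G$ by $V$, with independent generics $\alpha,\beta$ such that
\[[\alpha]=[a,u],\qquad[\beta]=[b,u'],\qquad[\alpha\beta]=[ab,u+u'+t].\]
\end{prop}

\begin{proof}
By Lemma \ref{L:mean}, after translating $u$ by an element of $V[a]$ and $u'$ by an element of $V[b]$, it suffices to prove this with $\bar t$ in place of $t$.

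Average $(\star)$ over $\Aut(K/M,a,b,c)$. Each of its four terms is algebraic over a pair of generics, and $(a,b,c)$ is interdefinable with that pair together with a third independent generic. By uniqueness of the generic type, the conjugates of the term over $M,a,b,c$ are exactly its conjugates over $M$ and the pair. We thus obtain definable functions $\bar p,\bar q,\bar r,v\colon G^2\to V$ with $v(a,b)=\bar t$ and
\begin{equation}\tag{\dag}
\bar p(b,c)+\bar r(a,bc)=\bar q(ab,c)+v(a,b).
\end{equation}
Let $m\subset M$ be a finite set over which $G$, $V$ and these functions are defined. Then $(\dag)$ holds for any three independent generics over $m$.

Consider the permutations $(x,w)\mapsto(gx,w+f(x))$ of $G\times V$, where $g\in G$ and $f\colon G\to V$ is definable with parameters in $K$. Identify two of them if they agree for $x$ generic over their parameters. These germs form a group $W$ with a projection onto $G$. The translations $T_u\colon(x,w)\mapsto(x,w+u)$ form a central subgroup, which we identify with $V$. For $g\in G$, let $P_g$, $Q_g$ and $R_g$ be the germs above $g$ given by $f=\bar p(g,\cdot)$, $\bar q(g,\cdot)$ and $\bar r(g,\cdot)$. Then $(\dag)$ says that
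\[R_gP_h=T_{v(g,h)}\,Q_{gh}\]
for independent generics $g,h$ over $m$. Lemma \ref{L:three} yields a homomorphism $\rho\colon G\to W/V$, which is a section of the projection. The preimage $\Gt$ of $\rho(G)$ in $W$ is therefore a central extension of $G$ by $V$.

Every element of $\Gt$ has the form $T_wR_{gx}R_x^{-1}$ for some $(w,g,x)\in V\times G^2$. As the generic type is definable, equality and the graph of multiplication on germs of this form are definable in terms of the triples. So is membership in $\Gt$, which means congruence modulo $V$ to $R_{gy}R_y^{-1}$ for generic $y$. Hence $\Gt$ is interpretable over $m$. It is connected because $G$ and $V$ are.

By saturation, choose $e\in G(M)$ generic over $m$, and put
\[\alpha=T_uR_aR_e^{-1},\qquad\beta=T_{u'}R_eP_bQ_e^{-1},\qquad\text{so that}\quad\alpha\beta=T_{u+u'+\bar t}\,Q_{ab}Q_e^{-1}.\]
The germs $\alpha$ and $\alpha\beta$ lift $\rho(ae^{-1})$ and $\rho(abe^{-1})$, so $\alpha$ and $\beta$ lie in $\Gt$. An automorphism over $M$ which fixes $\alpha$ fixes its projection $ae^{-1}$, hence $a$, and hence $u$; the converse is clear. Thus $\alpha$ is interdefinable with $(a,u)$. In the same way $\beta$ is interdefinable with $(b,u')$, and $\alpha\beta$ with $(ab,u+u'+\bar t)$. Finally $\RM(\alpha,\beta/M)=2\RM(G)+2\RM(V)=2\RM(\Gt)$, so $\alpha$ and $\beta$ are independent generics.
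\end{proof}

The second construction uses Weil's theorem in its original form.

\begin{fact}[\cite{We}]\label{F:weil}
Let $S$ be an irreducible variety and $\mu\colon S\times S\dashrightarrow S$ a rational map, both defined over $M$. Suppose that for algebraically independent generic points $x,y,z$ of $S$ over $M$ we have
\[M(x,y)=M(x,\mu(x,y))=M(y,\mu(x,y)),\qquad\mu(\mu(x,y),z)=\mu(x,\mu(y,z)).\]
Then some birational map over $M$ from $S$ to a connected algebraic group over $M$ carries $\mu$ to the group law.
\end{fact}

\begin{prop}\label{P:weil}
Let $y$ and $y'$ be finite tuples from $[b]$ and $[ab]$ respectively. There are a definable homomorphism $\phi$ from $G$ to an algebraic group and a finite tuple $z$ from $[\phi(a)]$ such that $(y,y')$ is algebraically independent from $[a]$ over $M(z)$.
\end{prop}

\begin{proof}
Replacing each coordinate by the elementary symmetric functions of its conjugates, we may assume that $y=f(b)$ and $y'=f'(ab)$ for definable functions $f,f'$. Let $X$ be the Zariski locus of $(y,y')$ over $[a]$, and let $z$ be a finite tuple generating its field of definition. The required independence holds over $M(z)$. Since $\tp(b/[a])$ is invariant under $\Aut(K/M,a)$, so is $X$. Thus $z=z(a)$ is a definable function of $a$.

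We claim that the field $F=M\big(z(ag):g\in G(M)\big)$ is finitely generated over $M$. Take independent generics $b_1,b_2,\dots$ over $M,a$. The points $(f(b_i),f'(ab_i))$ are algebraically independent generic points of $X$, hence Zariski dense in $X$. So $X$ is defined over the field they generate, and for some $n$ we have
\[z(a)\in M\big(f(b_i),f'(ab_i):i\le n\big).\]
For $g\in G(M)$, the tuple $(ag,g^{-1}b_1,\dots,g^{-1}b_n)$ has the same type over $M$ as $(a,b_1,\dots,b_n)$. Putting $N=[b_1,\dots,b_n]$, we get
\[z(ag)\in M\big(f(g^{-1}b_i),f'(ab_i):i\le n\big)\subseteq N\big(f'(ab_1),\dots,f'(ab_n)\big).\]
The compositum $NF$ is therefore finitely generated over $N$. As $F\subseteq[a]$ is linearly disjoint from $N$ over $M$, the claim follows.

Write $F=M(k(a))$ with $k$ definable, and let $Y$ be the locus of $k(a)$ over $M$. For $g\in G(M)$, the substitution $a\mapsto ag$ induces an automorphism of $F$ over $M$. So there is a birational map $\lambda_g$ of $Y$ with
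\[k(xg)=\lambda_g(k(x))\quad\text{for $x$ generic over all the parameters.}\]
By saturation, every $g\in G$ is conjugate to an element of $G(M)$ over the finitely many parameters defining $G$, $k$ and $Y$. Hence $\lambda_g$ exists for all $g\in G$. It is unique, because $k(x)$ is a generic point of $Y$. It follows that $\lambda_g$ is defined over $\dcl(M,g)$ and that $\lambda_{gh}=\lambda_h\circ\lambda_g$.

Let $\theta$ be a definable function such that, for generic $g$, the tuple $\theta(g)$ generates the field of definition of $\lambda_g$ over $M$. For independent generics $g,h$, the tuples $\theta(g)$ and $\theta(h)$ are algebraically independent generic points of one irreducible variety $S$. Moreover, each of $\theta(g)$, $\theta(h)$, $\theta(gh)$ is rational over $M$ and the other two. Thus $\theta(gh)=\mu(\theta(g),\theta(h))$ for a rational map $\mu$, which is generically associative because $G$ is associative. By Fact \ref{F:weil}, we may assume that $\theta$ takes its values in an algebraic group and that $\theta(gh)=\theta(g)\theta(h)$. Lemma \ref{L:three}, with $R=P=Q=\theta$, extends $\theta$ from the generics to a homomorphism $\phi$ on $G$. It is definable, since $\phi(g)=\theta(gx)\theta(x)^{-1}$ for generic $x$.

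Finally $k(a)=\lambda_{c^{-1}a}(k(c))$, so $z$ lies in $[c,\phi(c^{-1}a)]=[c,\phi(a)]$. It also lies in $[a]$, and $c$ is independent from $a$. Hence $z$ lies in $[\phi(a)]$.
\end{proof}

\section{Mit dem gr\"unen Lautenbande}

We now recall what we need about the colour. The field $K$ has Morley rank two. Its green subgroup $\U\le K^*$ is strongly minimal, divisible and torsion-free. We regard $\U$ as a $\Q$-vector space and \emph{write it additively}.

From now on, a \emph{field} is an algebraically closed subfield $A$ of $K$ which contains $M$ and has finite transcendence degree $\tr(A)$ over $M$. We write $A\vee B$ for the smallest field containing $A$ and $B$, and put
\[\U(A)=\U\cap A,\qquad\ld(A)=\dim_\Q\U(A)/\U(M),\qquad\delta(A)=2\tr(A)-\ld(A).\]
For a finite tuple $x$, let $d(x)=\RM(x/M)$. For a field $A$, let $d(A)$ be the rank of any transcendence basis of $A$ over $M$.

\begin{fact}[\cite{BHMW}]\label{F:rank}
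Morley rank in $K$ equals Lascar rank, and so is additive. The dimension $\ld(A)$ is finite for every field $A$, and for every finite tuple $x$ we have
\[d(x)=\min\{\delta(A):A\text{ is a field containing }x\}.\]
\end{fact}

This is the usual formula for the rank as the predimension of the self-sufficient closure. It can be stated with fields because taking the field-theoretic algebraic closure of a self-sufficient structure adds no green points.

In particular $d(A)\le\delta(A)$ for every field $A$. We call $A$ \emph{self-sufficient} if equality holds. The following consequence is standard.

\begin{lemma}\label{L:amalgam}
Let $A$ and $B$ be self-sufficient fields which are independent over a tuple $x$ from $A\cap B$. (This is automatic if one of them is contained in $[x]$.) Then $A\vee B$ and $A\cap B$ are self-sufficient, and $\U(A\vee B)=\U(A)+\U(B)$.
\end{lemma}

\begin{proof}
Let $j$ be the codimension of $\U(A)+\U(B)$ in $\U(A\vee B)$. Transcendence degree is submodular and linear dimension is modular, so
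\begin{align*}
d(A)+d(B)=d(A\vee B)+d(x)&\le d(A\vee B)+d(A\cap B)\\
&\le\delta(A\vee B)+\delta(A\cap B)\le\delta(A)+\delta(B)-j.
\end{align*}
The last term is $d(A)+d(B)-j$. Hence $j=0$ and equality holds throughout.
\end{proof}

Among the fields $A$ containing $x$ with $\delta(A)=d(x)$, let $\sscl x$ be one of least transcendence degree. Since $d(x)\le d(\sscl x)\le\delta(\sscl x)=d(x)$, it is self-sufficient and contained in $[x]$. By Lemma \ref{L:amalgam} and minimality, it is contained in every self-sufficient field containing $x$. This is the \emph{self-sufficient closure} of $x$.

\section{Trouvez le tore}

Let $G$ be a connected group interpretable in $K$, and choose $M$ so that $G$ is defined over it. Take independent generics $a,b,c$ of $G$, and put $D_0=\sscl{a,b,ab}$.

\begin{lemma}\label{L:faces}
We have $\U(D_0)\subseteq\U[b,c]+\U[ab,c]+\U[a,bc]$.
\end{lemma}

\begin{proof}
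Put $D_1=\sscl{b,c,bc}$, $D_2=\sscl{ab,c,abc}$ and $D_3=\sscl{a,bc,abc}$. The fields $D_1$ and $D_2$ are independent over $c$. The field $D_3$ is contained in $[bc,abc]$, and both $bc$ and $abc$ lie in $D_3\cap(D_1\vee D_2)$. By Lemma \ref{L:amalgam}, applied twice, $D_1\vee D_2\vee D_3$ is self-sufficient and its green part is $\U(D_1)+\U(D_2)+\U(D_3)$. This field contains $a$, $b$ and $ab$, so it contains $D_0$.
\end{proof}

\begin{theorem}\label{T:main}
For some $s\ge0$ there are a connected definable central extension
\[1\longrightarrow\U^s\longrightarrow\Gt\overset{\pi}{\longrightarrow}G\longrightarrow1\]
and a definable homomorphism $\phi$ with finite kernel from $\Gt$ to an algebraic group.
\end{theorem}

\begin{proof}
Let $t\in\U^s$ be any basis of $\U(D_0)$ over $\U(M)$. By Lemma \ref{L:faces}, it satisfies $(\star)$ with $V=\U^s$. Let $u,u'$ be independent generics of $\U^s$ over $M,a,b$, and set
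\[x=(a,u),\qquad y=(b,u'),\qquad y'=(ab,u+u'+t).\]
Proposition \ref{P:ext} gives a connected central extension $\Gt$ of $G$ by $\U^s$, with independent generics $\alpha,\beta$ such that $[\alpha]=[x]$, $[\beta]=[y]$ and $[\alpha\beta]=[y']$.

Consider the field $D=M(x,y,y')^\alg=M(a,b,ab,t,u,u')^\alg$. We have $\tr(D)\le\tr(D_0)+2s$ and $d(D)=d(D_0)+2s$. Also $\ld(D)\ge3s$, since the coordinates of $t,u,u'$ are linearly independent over $\U(M)$. Therefore
\[d(D)\le\delta(D)\le2\big(\tr(D_0)+2s\big)-3s=\delta(D_0)+2s=d(D).\]
So $D$ is self-sufficient and $\ld(D)=3s$. In particular,
\begin{equation}\tag{\ddag}
\U(D)\text{ is spanned over }\U(M)\text{ by the coordinates of }u,\ u'\text{ and }u+u'+t.
\end{equation}

Apply Proposition \ref{P:weil} to $\Gt$, its generics $\alpha,\beta$ and the tuples $y,y'$. We obtain a homomorphism $\phi$ to an algebraic group and a tuple $z$ from $[\phi(\alpha)]\subseteq[x]$. Put
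\[Z=\sscl z,\qquad A=\sscl{x,z},\qquad L=Z(y,y')^\alg.\]
Then $Z\subseteq A\subseteq[\alpha]$, so $A$ and $L$ are algebraically independent over $Z$. That is,
\[\tr(A\vee L)-\tr(L)=\tr(A)-\tr(Z).\]
Since $A\subseteq[x]$ and $x$ lies in $A\cap D$, Lemma \ref{L:amalgam} shows that $A\vee L=A\vee D$ is self-sufficient, with green part $\U(A)+\U(D)$. By $(\ddag)$, this green part equals $\U(A)+\U(L)$. Thus $\U(A)/\U(Z)$ maps onto $\U(A\vee L)/\U(L)$, and
\[\ld(A\vee L)-\ld(L)\le\ld(A)-\ld(Z).\]
Combining the last two displays, we get
\[d(\alpha)-d(z)=\delta(A)-\delta(Z)\le\delta(A\vee L)-\delta(L)\le d(A\vee L)-d(L)=0,\]
where the final equality holds because $A\subseteq[\alpha]\subseteq[\beta,\alpha\beta]=[y,y']$. Hence
\[\RM(\Gt)=d(\alpha)\le d(z)\le d(\phi(\alpha))\le\RM(\phi(\Gt)),\]
and the kernel of $\phi$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem A]
An interpretable group is isogenous to its connected component $G$. Apply Theorem \ref{T:main} to $G$, and put $\Gamma=\phi(\Gt)$ and $\Gamma_0=\phi(\U^s)$. Then $\Gamma$ is a definable subgroup of an algebraic group, and $\Gamma_0$ is central in $\Gamma$. As $\U^s$ is torsion-free, it meets the finite group $\ker\phi$ trivially, so $\Gamma_0$ is even definably isomorphic to $\U^s$. Finally, there are definable isomorphisms
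\[G/\pi(\ker\phi)\;\cong\;\Gt/(\U^s\cdot\ker\phi)\;\cong\;\Gamma/\Gamma_0,\]
and $\pi(\ker\phi)$ is finite.
\end{proof}

The averaging in Lemma \ref{L:mean} and Proposition \ref{P:ext} requires division by integers. It is not available in the collapsed red fields of \cite{BMZ}, whose coloured subgroup has exponent $p$.

\begin{question}
Does Theorem \ref{T:main} hold in the collapsed red fields, perhaps after replacing $G$ by an isogenous group?
\end{question}

\end{document}
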